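# Hadronic Density of States at Large Spin from String Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hagedorn temperature of a confining gauge theory at large $N$ is fixed by the length at which the energy $E(R)$ of a winding string vanishes. We show that the full function $E(R)$ fixes the density of hadrons of mass $M$ and spin $J\sim M^2$, all the way to the leading Regge trajectory. The entropy is a Legendre transform of an Abel transform of $E$. It is carried by a hot folded string whose tips sit at the Hagedorn temperature. We prove that this configuration is the global maximum of the entropy whenever $E^2$ is concave in $R^2$. A one-loop calculation gives the prefactor $M^{-9/2}$ and its normalization.

Holographic confining strings satisfy the concavity condition at one loop. For them we obtain the first strong coupling correction to the entropy at every spin. The effective Hagedorn coefficient decreases monotonically with spin. In the Maldacena–Núñez theory it runs from $\sqrt{4\pi/T_s}$ at low spin to $\sqrt{2\pi/T_s}$ near the trajectory, where the massive worldsheet fields freeze out.

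## 1 Introduction

Pando Zayas and Vaman [1] proposed to extract the density of hadrons of a confining theory from the torus term $Z_1$ of the dual string partition function, by expanding around strings that wind Euclidean time. In the Maldacena–Núñez (MN) background [2], keeping only the fields that are massless in their expansion, they found a density $\exp(\sqrt{3\pi}\,M/\sqrt{T_s})$, with $T_s$ the confining tension. It was later understood that all worldsheet fields are light at the Hagedorn point, so that the leading coefficient is $\sqrt{4\pi}$ [3]. Two further orders are now known in general backgrounds, and a third in exact ones [4–9]. Power-law prefactors of spin-summed densities have been studied in [10, 11].

These results describe typical hadrons, whose spin is $J\lesssim M$. The spectrum extends much further, over the whole range

$$
0\le j<1,\qquad j\equiv \frac{4\pi T_sJ}{M^2}. \tag{1.1}
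$$

Rotation has recently been included in the Hagedorn temperature [12, 13]. For rotation in the Minkowski directions the angular velocity there is imaginary, since the ensemble with real angular velocity is unstable. At fixed $j>0$ the density is known for free strings in flat space [14, 15]. To our knowledge it has not been found for a confining string with massive modes or worldsheet interactions.

Here we find it for such strings. Let $E(R)$ be the ground state energy of the string wound on a circle of length $R$, with antiperiodic fermions, so that $E(\beta_H)=0$. Define

$$
A(\beta)=4\int_0^{b_H}db\;E\big(\sqrt{\beta^2-b^2}\big),\qquad b_H=\sqrt{\beta^2-\beta_H^2}. \tag{1.2}
$$

Let $\rho(M,J)\,dM\,dJ$ be the smoothed number of closed-string hadrons of mass $M$ and $J_z=J$. Taking first $N\to\infty$, and then $M\to\infty$ at fixed $0<j<1$, we obtain

$$
S(M,J)=\min_{\beta>\beta_H}\Big[\beta M-2\sqrt{A(\beta)\,J}\,\Big], \tag{1.3}
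$$

$$
\rho(M,J)\simeq \frac{A'^4\sqrt\beta}{\sqrt{8\pi\,B\,C\,(A'^2-2AA'')}}\;M^{-9/2}\,e^{S(M,J)} . \tag{1.4}
$$

Here $B$ and $C$ are the integrals of $E$ given in (4.6), and everything is evaluated at the minimizing $\beta$. As $j\to0$, (1.3) reduces to $\beta_HM$ with the exact $\beta_H$, so the earlier results are its endpoint.

The two formulas have different status. For (1.3) we use the standard identification of $\log\rho$ with the largest entropy of a long string in local equilibrium, and we solve that variational problem rigorously under the hypotheses of section 3. Formula (1.4) is a one-loop saddle point calculation in the effective theory of the winding mode. We check both against direct state counts.

## 2 A soluble string at large spin

We start with the free closed string, following the method of [14] and keeping the normalization for later use. In light-cone gauge $M^2\simeq8\pi T_s\,n_0$ at level $n_0$. The left movers have the generating function

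$$
\chi(q,\zeta)=\frac{\chi_{\rm int}(q)}{\prod_{n\ge1}(1-q^n\zeta)(1-q^n/\zeta)},\qquad 
\chi(e^{-t},1)\simeq\frac{t}{2\pi}\,e^{\pi^2c/6t}, \tag{2.1}
$$

where $\zeta$ counts the spin $J_L$ and $\chi_{\rm int}$ describes a compact internal sector, if there is one.

For $J_L\gg1/t$ the coefficient of $\zeta^{J_L}$ is dominated by the pole at $\zeta=1/q$, and equals $q^{J_L}(1-q)\chi(q,1)$. A saddle point in $t$ then gives the number of left-moving states,

$$
d_L\simeq \frac{t^2}{2\pi}\sqrt{\frac{t}{4\pi n_L}}\;e^{2n_Lt},\qquad n_L=n_0-J_L,\qquad t=\pi\sqrt{\frac{c}{6n_L}} . \tag{2.2}
$$

We multiply by the right movers and sum over $J_L$ at fixed $J=J_L+J_R$. The sum is a Gaussian centred at $J_L=J/2$. It contributes a factor $n\sqrt{8\pi/S}$, where $n=n_0-J/2$ and $S=4nt$. Using $dn_0/dM=M/4\pi T_s$ and $\beta_H^2=\pi c/3T_s$, we find

$$
\rho\simeq\sqrt{2\pi^3}\;T_s^4\Big(\frac{\beta_H}{M}\Big)^{9/2}(1-j)^{-11/4}\,e^{S},\qquad S=\beta_H\sqrt{M^2-4\pi T_sJ}. \tag{2.3}
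$$

The winding energy of this model is $E^2=T_s^2(R^2-\beta_H^2)$. Hence $A=\pi T_s(\beta^2-\beta_H^2)$, and the exponent in (2.3) is (1.3), with the minimum at $\beta=\beta_H/\sqrt{1-j}$.

In the dominant states the lowest oscillators form a folded rotating string and the others are thermal. This description does not require a free worldsheet, and we now use it in general.

## 3 The role of the winding energy

Write $E(R)^2=g(R^2)$. We make two assumptions.

- **(H1)** The function $g$ is smooth on $[\beta_H^2,\infty)$ and $g(\beta_H^2)=0$. At large $y$ it has the Lüscher form $g(y)=T_s^2y-\frac{\pi}{3}T_sc_\infty+o(1)$, with $c_\infty>0$ the central charge of the massless worldsheet fields.
- **(H2)** The function $g$ is concave.

The free string has linear $g$. Holographic strings are treated in section 5.

Exchanging the two worldsheet directions shows that $E(R)/R$ is the free energy per unit length of a straight string at temperature $1/R$. Its tension, energy density and entropy density are therefore

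$$
\mathcal T=E/R,\qquad \varepsilon=E',\qquad s=R(\varepsilon-\mathcal T). \tag{3.1}
$$

The hypotheses give $g'\ge T_s^2$ and $g<T_s^2y$, so $s>0$. They also give $E''=2R^2g''/E-g's/E^2<0$.

A hadron with $J\sim M^2$ has size of order $M/T_s$. On this scale it is an elastic string in Carter's sense [16], with stress tensor $\varepsilon\,u^\mu u^\nu-\mathcal T\,n^\mu n^\nu$ and entropy current $s\,u^\mu$. Here $u$ is the local velocity and $n$ is the unit tangent orthogonal to it. An element of an equal-time slice, $dX=(0,d\vec x)=a\,n+\tilde a\,u$ with $a>0$, carries

$$
dP^\mu=\varepsilon\,a\,u^\mu+\mathcal T\,\tilde a\,n^\mu,\qquad dS=s\,a,\qquad a^2-\tilde a^2=|d\vec x|^2 . \tag{3.2}
$$

A *configuration* is a closed curve with any such data along it and zero total spatial momentum. It need not be stationary or planar, and it may overlap itself, which costs nothing at $N=\infty$. Crumpled pieces of zero coarse-grained length are included as the limit $R\to\beta_H$. We identify the leading term of $\log\rho$ with the largest entropy of a configuration of given $M$ and $J$.

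### 3.1 The hot folded string

Consider a folded string rotating rigidly with angular velocity $\theta/\beta$ and temperature $1/\beta$ at its centre. At radius $r=b/\theta$ its velocity is $b/\beta$ and its local inverse temperature is $R=\sqrt{\beta^2-b^2}$. It folds back at $b=b_H$, where $R=\beta_H$ and the tension vanishes.

Adding the four radial segments with (3.2) gives

$$
M=\frac4\theta\int_0^{b_H}\! db\,\frac{\beta E'}{R}=\frac{A'}{\theta},\qquad 
J=\frac4{\theta^2}\int_0^{b_H}\! db\,\frac{b^2E'}{R}=\frac{A}{\theta^2}, \tag{3.3}
$$

$$
S=\frac4\theta\int_0^{b_H}\! db\,(RE'-E)=\frac{\beta A'-2A}{\theta}=\beta M-2\sqrt{AJ}. \tag{3.4}
$$

For $J$ we integrated by parts, using $dE/db=-bE'/R$ and $E(\beta_H)=0$.

We need two properties of $A$. With $v=\beta^2-\beta_H^2$,

$$
A=4\int_0^1dt\,\Big[v\;g\big(\beta_H^2+v(1-t^2)\big)\Big]^{1/2}. \tag{3.5}
$$

The integrand is the geometric mean of two nonnegative concave functions of $v$. So $A$ is concave in $\beta^2$, which means $A''\le A'/\beta$. By (H1), $A/\beta^2\to\pi T_s$ at large $\beta$. Together with $S>0$ in (3.4), these facts give

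$$
A'\ge2\pi T_s\beta,\qquad A'^2-2AA''\ge\frac{A'}{\beta}(\beta A'-2A)>0 . \tag{3.6}
$$

The second inequality shows that $\sqrt A$ is strictly concave and that $j=4\pi T_sA/A'^2$ is strictly increasing in $\beta$. It runs from $0$ at $\beta=\beta_H$ to $1$ at $\beta=\infty$. There is thus exactly one folded string for each $M$ and each $0<j<1$, and its entropy is (1.3).

### 3.2 An entropy bound

Rings, spiky strings and time-dependent configurations could in principle carry more entropy. They do not.

**Theorem.** *Assume (H1) and (H2). Every configuration of mass $M$ and $J_z=J\ge0$ satisfies*

$$
S\le\beta M-2\sqrt{A(\beta)\,J}\qquad\text{for all }\beta>\beta_H . \tag{3.7}
$$

*The maximal entropy is therefore (1.3), and the folded string attains it.*

**Proof.** There are three steps.

*Step 1: a local inequality.* We show that for any element of string and any vector $\vec b$ with $|\vec b|\le b_H$,

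$$
\beta\,dM-\vec b\cdot d\vec P-dS\;\ge\;\sqrt{g(\beta^2-\vec b^{\,2})}\;|d\vec x| . \tag{3.8}
$$

Decompose the four-vector $(\beta,\vec b)$ as $\beta_uu+\beta_nn+\beta_\perp$. Then $\beta_u^2-\beta_n^2\ge\beta^2-\vec b^{\,2}\ge\beta_H^2$. By (3.2), the left side of (3.8) is $aW-\tilde a\,\mathcal T\beta_n$, where

$$
W=\varepsilon\beta_u-s=E(R)+E'(R)(\beta_u-R)\ge E(\beta_u)\ge0 .
$$

Since $g(R^2)=\mathcal T^2R^2$ and $g'(R^2)=\varepsilon\mathcal T$, direct expansion gives

$$
W^2-\mathcal T^2\beta_n^2=g(R^2)+g'(R^2)(\beta_u^2-\beta_n^2-R^2)+(\varepsilon-\mathcal T)\big[\varepsilon(\beta_u-R)^2+\mathcal T\beta_n^2\big].
$$

The last term is nonnegative. The first two form a tangent line to the concave increasing function $g$, so their sum is at least $g(\beta_u^2-\beta_n^2)\ge g(\beta^2-\vec b^{\,2})$. The reversed Cauchy–Schwarz inequality

$$
aW-\tilde a\,\mathcal T\beta_n\ge\sqrt{a^2-\tilde a^2}\,\sqrt{W^2-\mathcal T^2\beta_n^2}
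$$

now gives (3.8).

*Step 2: an isoperimetric problem.* Project the string onto the rotation plane, and define a second planar curve by $d\tilde x=(dP_2,-dP_1)$. It closes because the total momentum vanishes, and $J=\oint x\cdot d\tilde x$. Introduce

$$
\mathcal K=\big\{(k,b)\in\mathbb R^2\times\mathbb R^2:\ |b|\le b_H,\ \ |k|^2\le g(\beta^2-|b|^2)\big\}. \tag{3.9}
$$

This is a smooth, centrally symmetric convex body, because $g$ is concave and increasing. It is invariant under rotations of $b$ alone. Maximizing over $(k,b)\in\mathcal K$ at each point of the string, (3.8) gives

$$
\beta M-S\ge\oint h(dx,d\tilde x),\qquad h(dx,d\tilde x)=\max_{\mathcal K}\,(k\cdot dx+b\cdot d\tilde x). \tag{3.10}
$$

We now use Clarke's dual action principle [17], in the following form. If $h$ is the support function of a smooth, centrally symmetric convex body $\mathcal K$, then every closed curve satisfies

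$$
\Big(\oint h(dx,d\tilde x)\Big)^2\ge4\,\mathcal A_{\min}\,\Big|\oint x\cdot d\tilde x\Big| . \tag{3.11}
$$

Here $\mathcal A_{\min}$ is the least action $|\oint k\cdot db|$ of a closed Hamiltonian orbit on $\partial\mathcal K$. It remains to show that $\mathcal A_{\min}=A(\beta)$.

*Step 3: the least action.* The Hamiltonian $|k|^2-e(|b|^2)$, with $e(w)=g(\beta^2-w)$, describes a central force problem at zero energy. (Related capacities are computed in [18].) Let $L$ be the modulus of the conserved angular momentum. The orbit with $L=0$ passes through the origin and has action $A$.

For $L>0$, the variable $w=|b|^2$ oscillates between the two roots $w_\pm$ of $we(w)=L^2$. There are two because $we(w)$ is strictly concave. In one radial period the radial action and the angle swept are

$$
I(L)=\int_{w_-}^{w_+}\frac{dw}{w}\sqrt{we-L^2},\qquad 
\Delta\phi=-I'(L)=\int_{w_-}^{w_+}\frac{L\,dw}{w\sqrt{we-L^2}} . \tag{3.12}
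$$

On $[w_-,w_+]$ the concave function $e$ lies above its chord, so

$$
we-L^2\ge\frac{L^2}{w_+w_-}(w_+-w)(w-w_-).
$$

Replacing $we-L^2$ by the right side gives $\Delta\phi=\pi$ exactly. Hence $\Delta\phi\le\pi$, and

$$
F(L)=2I(L)+2\pi L \tag{3.13}
$$

is nondecreasing, with $F(0)=A$.

A closed orbit with $n_r$ radial periods and $n_\phi\ge1$ revolutions obeys $n_r\Delta\phi=2\pi n_\phi$, so $n_r\ge2$. Its action is $n_rI+2\pi n_\phi L\ge F(L)\ge A$. The circular orbit has $I=0$ and action $F(L_{\max})\ge A$. Thus $\mathcal A_{\min}=A$, and (3.10) and (3.11) give (3.7). ∎

Some condition like (H2) is necessary. A ring spinning along itself obeys the same relations (3.3) and (3.4), with $A$ replaced by $A_{\rm ring}=\max_b\,2\pi\beta bE/R$. Expanding at small $v$,

$$
A_{\rm ring}-A=\frac\pi4\sqrt{g'}\,\Big(\frac1{\beta_H^2}-\frac{g''}{4g'}\Big)v^2+O(v^3),
$$

with $g'$ and $g''$ evaluated at $\beta_H^2$. For sufficiently convex $g$ the ring wins at small $j$.

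### 3.3 A running Hagedorn coefficient

Write the entropy in the form it takes for a free string,

$$
S=\beta_{\rm eff}(j)\,\sqrt{M^2-4\pi T_sJ}. \tag{3.14}
$$

Using $\partial_JS=-\theta$ with (3.3), (3.4) and (3.6),

$$
\partial_J\log\beta_{\rm eff}=\frac{\theta^2A'\,(2\pi T_s\beta-A')}{(A'^2-4\pi T_sA)(\beta A'-2A)}\le0 . \tag{3.15}
$$

To find the limit $j\to1$, set $A=\pi T_s(\beta^2-\delta(\beta))$. By (3.6) and (H1), $\delta$ decreases from $\beta_H^2$ to $\pi c_\infty/3T_s$. A constant $\delta$ in (1.3) would give $\beta_{\rm eff}=\sqrt\delta$, and as $j\to1$ only arbitrarily large $\beta$ matters. Therefore

$$
\beta_{\rm eff}(j)\ \text{ decreases monotonically from }\ \beta_H\ \text{ at } j=0\ \text{ to }\ \sqrt{\frac{\pi c_\infty}{3T_s}}\ \text{ at } j=1. \tag{3.16}
$$

In particular, the free-string formula with the true $\beta_H$ is an upper bound on the entropy.

Two more consequences follow.

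First, the construction can be inverted. The entropy determines $A$ by a Legendre transform, and Abel inversion of (1.2) gives

$$
E(R)=\frac1{2\pi}\int_{\beta_H}^R\frac{A'(\beta)\,d\beta}{\sqrt{R^2-\beta^2}} . \tag{3.17}
$$

The spin-resolved density of hadrons thus determines the winding energy at every length.

Second, an open string with free ends, traversed back and forth, is a closed configuration with twice its mass, spin and entropy. Since $S(\lambda M,\lambda^2J)=\lambda S(M,J)$, the theorem gives $S_{\rm meson}(M,J)=S(M,J/2)$, attained by the straight rotating string.

## 4 A semiclassical evaluation of $Z_1$ at fixed spin

To find the prefactor we return to the torus amplitude. Its single-string term, twisted by a real angle $\vartheta$, is

$$
\mathcal Z=\mathrm{Tr}\,e^{-\beta H+i\vartheta J_z}=\frac{V_z\,G(\vartheta)}{4\sin^2(\vartheta/2)},\qquad G(\vartheta)=\int dJ\,e^{i\vartheta J}\,w(J), \tag{4.1}
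$$

$$
w(J)=\int dM\,\rho(M,J)\,\frac{M}{\pi}K_1(\beta M).
$$

Here $V_z$ is the length of the $z$ axis. The sine comes from the trace over transverse momentum, and the Bessel function from the integral over $p_z$.

Smoothing in $J$ retains only the neighbourhood of $\vartheta=0$. Let $G_+$ be the continuation of the even function $G$ from $\vartheta>0$. Rotating the two halves of the Fourier integral to the imaginary axis gives

$$
w(J)\simeq\int_0\frac{d\theta}{2\pi}\,e^{-\theta J}\;i\big[G_+(i\theta)-G_+(-i\theta)\big]. \tag{4.2}
$$

The expansion of $G$ in powers of $\vartheta^2$ cancels in the bracket. What remains is exponentially small in $1/\theta$.

We compute it from the winding mode, or thermal scalar [19], which contributes $-\mathrm{Tr}\log\mathcal D$ to $\mathcal Z$. In corotating coordinates the thermal circle has length $\sqrt{\beta^2+\vartheta^2r^2}$, and the inverse metric of the quotient has $h^{\phi\phi}=1/r^2+\vartheta^2/\beta^2$. For a mode of angular momentum $l$, the local mass shell is

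$$
\mathcal D=k_r^2+l^2\Big(\frac1{r^2}+\frac{\vartheta^2}{\beta^2}\Big)+k_z^2+g(\beta^2+\vartheta^2r^2)=0 . \tag{4.3}
$$

In terms of $\vartheta r$ and $\vartheta l$, the angle $\vartheta$ plays the role of $\hbar$. Corrections of first order in gradients would be odd in the momentum and are forbidden by charge conjugation, which we assume. Those of second order change the exponent below by $O(\theta)$. We also assume that the winding ground state is nondegenerate.

At fixed $l$ and $k_z$, an orbit of $n_r$ radial periods contributes to $-\mathrm{Tr}\log\mathcal D$ with its WKB phase and a weight $1/n_r$. Poisson summation over $l$ adds a phase $2\pi n_\phi l$. This is the Berry–Tabor expansion [20]. By section 3, the dominant orbit is the folded one, $(n_r,n_\phi)=(2,1)$.

At $\vartheta=\pm i\theta$ this is a tunnelling orbit, with $k_r$ imaginary, $l=iL/\theta$ and $r=b/\theta$. Its contribution to the bracket in (4.2), with the overall phase fixed by positivity of $w$, is

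$$
i\big[G_+(i\theta)-G_+(-i\theta)\big]\simeq\frac{\theta^2}{2}\int\frac{dk_z}{2\pi}\int\frac{dL}{\theta}\;e^{-\mathcal F/\theta}, \tag{4.4}
$$

$$
\mathcal F=4\int db\,\sqrt{g(\beta^2-b^2)+k_z^2+\frac{L^2}{\beta^2}-\frac{L^2}{b^2}}\;+\;2\pi|L| ,
$$

where the $b$ integral runs between the turning points. As usual in an instanton calculation, we take the dominant saddle to enter with unit weight. This weight is an integer, so it can be tested in the soluble case, as we do below.

### 4.1 Fluctuations

Near $k_z=L=0$,

$$
\mathcal F=A+\tfrac12Bk_z^2+\tfrac12CL^2+\dots \tag{4.5}
$$

The coefficient $B$ follows by differentiating under the integral. The term $L^2/\beta^2$ enters in the same way as $k_z^2$, so $C=B/\beta^2+F''(0)$, with $F$ given by (3.13).

To find $F''(0)$ we use $F'=2(\pi-\Delta\phi)$. We write $\pi$ as the integral (3.12) for the chord and let $L\to0$. This gives

$$
B=4\int_0^{b_H}\frac{db}{E},\qquad 
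C=\frac{B}{\beta^2}+4\int_0^{b_H}\frac{db}{b^2}\left[\frac{1}{E(\beta)\sqrt{1-b^2/b_H^2}}-\frac1E\right], \tag{4.6}
$$

where $E$ without an argument means $E(\sqrt{\beta^2-b^2})$. The bracket is nonnegative by (H2), so both Gaussian integrals converge and

$$
w(J)\simeq\frac{1}{2\sqrt{BC}}\int_0\frac{d\theta}{2\pi}\;\theta^2\,e^{-\theta J-A(\beta)/\theta}. \tag{4.7}
$$

Now use $\frac M\pi K_1(\beta M)\simeq\sqrt{M/2\pi\beta}\,e^{-\beta M}$ and invert the Laplace transform in $\beta$. The saddle point in $(\beta,\theta)$ is (3.3), and the determinant of the Hessian has modulus $(A'^2-2AA'')/\theta^4$. Hence

$$
\rho\simeq\sqrt{\frac{2\pi\beta}{M}}\;\frac{\theta^4\,e^{S}}{4\pi\sqrt{BC\,(A'^2-2AA'')}} . \tag{4.8}
$$

With $\theta=A'/M$ this is (1.4). The number of $SO(3)$ multiplets of spin $J$ is $-\partial_J\rho\simeq\theta\rho$.

For the free string,

$$
B=\frac{2\pi}{T_s},\qquad C=\frac{2\pi}{T_s\beta^2},\qquad A'=2\pi T_s\beta,\qquad A'^2-2AA''=4\pi^2T_s^2\beta_H^2 .
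$$

Then (1.4) gives $\rho\simeq\sqrt{2\pi^3}\,T_s^4\,\beta^{11/2}\beta_H^{-1}M^{-9/2}e^S$. At $\beta=\beta_H/\sqrt{1-j}$ this is the oscillator count (2.3), including the constant and the full dependence on $j$.

## 5 Hadrons in confining backgrounds

Near the bottom of a confining background the warp factor is $1+\frac12\sum_bm_b^2\xi_b^2$. The $\xi_b$ are transverse coordinates and the $m_b$ are their masses on a long string. We denote the fermion masses by $m_f$ and the common scale by $m$. The expansion parameter is $\eta=m/\sqrt{T_s}\ll1$.

In conformal gauge, a string with winding $R$ and energy $E$ gives $\xi_b$ the mass $m_b\hat R/2\pi$, where $\hat R^2=\frac12(R^2+E^2/T_s^2)$. The one-loop mass shell condition [5, 7] is

$$
E^2=T_s^2R^2-\frac{\pi T_s}{3}\,c(\hat R),\qquad c(R)=\sum_{b=1}^8c_+(m_bR)+\sum_{f=1}^8c_-(m_fR), \tag{5.1}
$$

$$
c_\pm(\mu)=\mp\frac6{\pi^2}\int_0^\infty dp\,\log\big(1\mp e^{-\sqrt{p^2+\mu^2}}\big).
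$$

We use (5.1) in only two regimes. For $mR\ll1$ we need

$$
c=12-\frac{3\bar mR}{\pi}+\dots,\qquad \bar m=\sum_bm_b ,
$$

which comes from the bosonic zero modes and does not involve the fermion masses. For $R\gg T_s^{-1/2}$ we have $\hat R\simeq R$, and (5.1) is the usual Casimir energy.

Let us check (H2). With $\omega=\sqrt{p^2+\mu^2}$,

$$
\frac{dc_\pm}{d\mu^2}=-\frac3{\pi^2}\int_0^\infty\frac{dp}{\omega\,(e^\omega\mp1)}
$$

is negative and increasing, so $c$ is convex in $\hat R^2$. Equation (5.1) can be rewritten as

$$
R^2=\hat R^2+\frac{\pi c}{6T_s},\qquad E^2=T_s^2\,(2\hat R^2-R^2).
$$

Thus $R^2$ is a convex function of $\hat R^2$. It is increasing for $R\ge\beta_H$, where its slope is $1-O(\eta)$. The inverse function is therefore concave, and so is $E^2$ as a function of $R^2$.

**Fixed $j<1$.** With $\beta_0^2=4\pi/T_s$,

$$
E^2=T_s^2(R^2-\beta_0^2)+T_s\bar m\sqrt{R^2-\beta_0^2/2}+O(m^2).
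$$

To first order, $\delta A=2\int db\;\delta(E^2)/E$ and $\delta S=-\delta A/\theta$. These are evaluated on the free solution, $\beta=\beta_0/\sqrt{1-j}$ and $\theta=2\pi T_s\beta/M$. Substituting $b=\beta\sqrt j\,\sin\psi$ gives

$$
\frac SM=\sqrt{\frac{4\pi(1-j)}{T_s}}-\frac{\bar m}{\pi T_s}\int_0^{\pi/2}\!d\psi\,\sqrt{\frac{1+j\cos2\psi}{2}}+O\Big(\frac{\eta^2}{\sqrt{T_s}}\Big). \tag{5.2}
$$

At $j=0$ this is the known next-to-leading result $\beta_H=\beta_0-\bar m/(2\sqrt2\,T_s)$ [4, 5, 9]. At $j>0$ the correction is a complete elliptic integral, which cannot be absorbed into a shift of $\beta_H$ in (2.3).

**Near the trajectory.** The expansion (5.2) fails when $1-j\sim\eta^2$, because then $\beta m\sim1$. In that regime $E\simeq T_sR-\pi c(R)/6R$ along almost all of the string. Substituting $b=\beta\sin\psi$ in (1.2) gives

$$
A\simeq\pi T_s\beta^2-\frac{2\pi}{3}\int_0^{\pi/2}d\psi\;c(\beta\cos\psi).
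$$

Inserting this in (1.3), we find that one expression covers both regimes:

$$
\frac SM\simeq\min_\beta\left[\frac{(1-j)\,\beta}{2}+\frac{1}{3T_s\beta}\int_0^{\pi/2}\!d\psi\;c\Big(\beta\sqrt{\tfrac{1+j\cos2\psi}{2}}\Big)\right]. \tag{5.3}
$$

It reproduces (5.2) at fixed $j$, and gives the leading entropy at fixed $(1-j)/\eta^2$.

We can check (5.3) by counting worldsheet fluctuations, without using section 3. Expand around

$$
X^0=\kappa\tau,\qquad X^1+iX^2=\kappa\sqrt j\,\sin\sigma\;e^{i\tau},\qquad \kappa=\frac{M}{2\pi T_s}.
$$

A field of mass $m$ acquires the Mathieu potential $\frac12m^2\kappa^2(1+j\cos2\sigma)$, studied at $j=1$ in [21]. The Virasoro constraint leaves an energy $\pi T_s\kappa^2(1-j)$ for the fluctuations. At worldsheet inverse temperature $\theta\ll1$ their partition function is given by Weyl's law,

$$
\log Z=\frac{\pi}{6\theta}\int_0^{2\pi}d\sigma\;c\Big(\theta\kappa\sqrt{\tfrac{1+j\cos2\sigma}{2}}\Big).
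$$

Its Legendre transform, with $\beta=\theta\kappa$, is exactly (5.3).

For the MN background, let $m_0^2=1/(\alpha'g_sN)$. The long string has three bosons with $m_b^2=\frac89m_0^2$, six fermions with $m_f^2=\frac49m_0^2$, five massless bosons and two massless fermions [22]. Equation (5.2) becomes

$$
\frac{S_{\rm MN}}{M}=\sqrt{\frac{4\pi(1-j)}{T_s}}-\frac{2m_0}{\pi T_s}\int_0^{\pi/2}d\psi\,\sqrt{1+j\cos2\psi}+\dots \tag{5.4}
$$

Across the region $1-j\sim\eta^2$, the function $c$ in (5.3) falls from $12$ to $6$. So $\beta_{\rm eff}$ falls from $\sqrt{4\pi/T_s}$ to $\sqrt{2\pi/T_s}$. The three massless modes on $S^3$ are expected to acquire a nonperturbative gap. By (3.16), that would lower the coefficient further, exponentially close to $j=1$.

This clarifies the estimate of [1]. Dropping the massive fields, as was done there, is appropriate near the Regge trajectory, though not for typical hadrons. The value $\sqrt{3\pi}$ corresponds to $c=9$, with all eight fermions massless. With the spectrum of [22] it becomes $\sqrt{2\pi}$.

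## 6 Conclusions

The zero of the winding energy fixes the growth of the number of hadrons with mass. We have shown that the rest of the function fixes their distribution in spin up to the leading Regge trajectory, through (1.3) and (1.4), and that it can be recovered from that distribution. Raising the spin at fixed mass cools the centre of the string. The effective Hagedorn coefficient then moves monotonically from $\beta_H$ to the value set by the Lüscher term.

Equations (1.3) and (1.4) do not rely on a strong coupling expansion, so any improvement in $E(R)$ carries over to all spins by quadrature. We have not added a further order to $\beta_H$ itself.

We verified the concavity hypothesis for holographic strings at one loop. We do not know whether it holds in pure Yang–Mills theory. There (3.3) and (3.4) still give a lower bound on the entropy, and lattice data on winding flux tubes could test the hypothesis. It would also be interesting to include flavor charges, which should connect these results to the annulons of [1].
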